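\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\lo}{\lambda_{1,\omega}}
\newcommand{\llo}{\lambda_{2,\omega}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE LOWER BOUND ON THE SPECTRAL GAP\\ IN THE KAC-LUTTINGER MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Remove from the box $(-\ell,\ell)^d$, $d\ge2$, the balls of a fixed radius around the points of a Poisson cloud. Sznitman proved that the gap between the first two Dirichlet eigenvalues of the remaining set is unlikely to be much smaller than $(\log\ell)^{-(1+2/d)}$. We give a short, self-contained proof of this theorem. It uses neither the enlargement of obstacles nor any information on the shape of the clearings. It rests on an $L^1$-estimate for eigenfunctions, and on a coupling which adds a few points to the cloud and then dilates it. The proof also yields an explicit bound: the gap is at least $\sigma(\log\ell)^{-(1+2/d)}$ with probability at least $\exp\{-d^2\sigma/(2c_0)\}-o(1)$, where $c_0(\log\ell)^{-2/d}$ is the leading order of the first eigenvalue.
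\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The model of Kac and Luttinger \cite{KL73}, \cite{KL74} describes non-interacting bosons among hard spherical impurities placed at random. The nature of the Bose-Einstein condensation in this model depends on the gap above the one-particle ground state energy, see Kerner, Pechmann and Spitzer \cite{KPS20}. In dimension $d\ge2$, a lower bound on this gap was obtained by Sznitman \cite{Szn23}, who deduced from it that only the ground state is macroscopically occupied. The same bound is an input in the study of interacting bosons, see \cite{BKPS26}. The purpose of this article is to prove it by elementary means.

\medskip
Let $d\ge2$, $\nu>0$ and $a>0$, and let $\omega$ be a Poisson point process of intensity $\nu$ on $\IR^d$, with law $\IP$. We write $\Obs_\omega$ for the union of the closed balls of radius $a$ around the points of $\omega$. For a bounded open set $U$, we set $U_\omega=U\setminus\Obs_\omega$, and denote by
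\begin{equation}\label{0.1}
\lo(U)\le\llo(U)\le\dots
\end{equation}
the Dirichlet eigenvalues of $-\frac12\Delta$ in $U_\omega$, counted with multiplicity. They are infinite when $U_\omega$ is empty. Let $\omega_d$ be the volume of the unit ball, $\lambda_d$ its principal Dirichlet eigenvalue for $-\frac12\Delta$, and
\begin{equation}\label{0.2}
c_0=\lambda_d\,(\nu\omega_d/d)^{2/d}.
\end{equation}
In the box $B_\ell=(-\ell,\ell)^d$, the eigenvalue $\lo(B_\ell)$ is almost surely equivalent to $c_0(\log\ell)^{-2/d}$, see Chapter 4 of \cite{Szn98} (we will not use this fact). For $\sigma>0$, consider the event
\begin{equation}\label{0.3}
R=\big\{\lo(B_\ell)<\infty\ \text{ and }\ \llo(B_\ell)-\lo(B_\ell)<\sigma(\log\ell)^{-(1+2/d)}\big\}.
\end{equation}
The main theorem of \cite{Szn23}, Theorem 6.1 there, asserts that
\begin{equation}\label{0.4}
\lim_{\sigma\to0}\ \limsup_{\ell\to\infty}\ \IP[R]=0.
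\end{equation}
We show in Theorem \ref{thm:gap} the stronger statement that, for every $\sigma>0$,
\begin{equation}\label{0.5}
\limsup_{\ell\to\infty}\ \IP[R]\le1-\exp\Big\{-\frac{d^2\sigma}{2c_0}\Big\}.
\end{equation}

The proof in \cite{Szn23}, which is the only one we know of, has two parts. The first combines the method of enlargement of obstacles \cite{Szn98} with a quantitative Faber-Krahn inequality, in order to confine the relevant eigenfunctions to balls of volume of order $\log\ell$. The second dilates the cloud in a box of comparable volume, bounds the resulting change of the eigenvalue from both sides, and so compares the probabilities of many disjoint spectral intervals. The confinement is needed because the dilation is paid for by a change of measure, whose cost grows with the volume of the box.

\medskip
We keep the dilation, but pay for it differently. We first add to the cloud an independent Poisson process of intensity of order $\sigma/\log\ell$, and then dilate by the ratio that restores the intensity $\nu$. The dilation lowers the eigenvalue by the required amount. The added points do little harm, unless one of them falls where the eigenfunction is large. The cost therefore depends only on the {\it volume} of that region, and not on its shape or on the size of the box. An $L^1$-estimate, Proposition \ref{prop:L1}, shows that this region may be taken to be the union of the cubes of side-length of order $\log\log\ell$ that contain no Poisson point. Its volume is controlled by a union bound. The same $L^1$-estimate, with the classical Faber-Krahn inequality, shows that a box of polylogarithmic size carries at most one low eigenvalue. Since we are free to use such boxes, a plain cut-off along a grid splits $B_\ell$ into independent cells. Finally, the coupling compares two values of a distribution function up to a factor close to $1$, and (\ref{0.5}) follows by summing over the cell that carries the ground state.

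\medskip
Several ideas are borrowed, although no result on random obstacles is. The use of a dilation with ratio $1+O(1/\log\ell)$ is due to Sznitman, see Theorem 6.2 of \cite{Szn23}. Splitting a second eigenfunction according to its sign is the classical Krahn-Szeg\H{o} argument, and also appears in Lemma 4.3 of \cite{Szn23}. Our Section 2 is a continuum variant of an argument of Ding and Xu for Bernoulli obstacles, see Section 5 of \cite{DX20} and also \cite{DFSX19}. They compare level sets of the principal eigenfunction with unions of nearly empty boxes, and apply the Faber-Krahn inequality. The identity (\ref{1.6}) is a form of the IMS localization formula, see Chapter 3 of \cite{CFKS87}. The addition of a sparse independent configuration is the ``sprinkling'' of percolation theory, see Section 2.6 of \cite{Gri99}.

\medskip
Section 1 contains the deterministic facts that we need. Section 2 proves the $L^1$-estimate and draws its spectral consequence. Section 3 cuts $B_\ell$ into cells. Section 4 constructs the coupling and proves (\ref{0.5}).

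\medskip
We fix throughout $\sigma>0$ and an auxiliary number $\gamma>1$ with
\begin{equation}\label{0.6}
\gamma^{d+1}<2.
\end{equation}
At the very end $\gamma$ will tend to $1$. The letter $c$ denotes a positive constant whose value may change at each occurrence. Such constants, the terms $o(1)$, and the threshold implicit in the words ``for large $\ell$'' depend only on $d,\nu,a,\sigma,\gamma$.

\section{Set-up and deterministic facts}

This section fixes some notation, and records three properties of the positive part of an eigenfunction.

\medskip
Functions are real valued, and those in $H^1_0(O)$ are set equal to $0$ outside the open set $O$. We write $|A|$ for the volume of $A$, and $d(x,A)$ for the Euclidean distance from $x$ to $A$. For a non-zero $g\in H^1(\IR^d)$ and for $\lambda>0$, we let
\begin{equation}\label{1.1}
\cQ(g)=\frac{\frac12\int|\nabla g|^2}{\int g^2},\qquad V(\lambda)=\omega_d\,(\lambda_d/\lambda)^{d/2}.
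\end{equation}
Thus $V(\lambda)$ is the volume of a ball with principal eigenvalue $\lambda$. We use the Faber-Krahn inequality in the following form, which results from symmetrization (Lemma 7.17 of \cite{LL01}):
\begin{equation}\label{1.2}
|\{g\ne0\}|\ge V\big(\cQ(g)\big),\quad\text{for every non-zero $g\in H^1(\IR^d)$ with compact support.}
\end{equation}
We denote by $P_\tau$ the convolution with $p_\tau(x)=(2\pi\tau)^{-d/2}e^{-|x|^2/(2\tau)}$. The inequality $|y'-x|^2\le2|y-x|^2+2|y-y'|^2$ shows that for $f\ge0$,
\begin{equation}\label{1.3}
P_\tau f(y)\le2^{d/2}\,e^{|y-y'|^2/(2\tau)}\,P_{2\tau}f(y'),\quad\text{for all $y,y'\in\IR^d$ and $\tau>0$.}
\end{equation}

Let $O$ be a non-empty bounded open set, and $\lambda_1(O)\le\lambda_2(O)$ its first two Dirichlet eigenvalues for $-\frac12\Delta$. We call {\it lobe of $O$ with eigenvalue $\lambda$} any function $f=\psi_+/\|\psi_+\|_2$, where $\psi$ is a Dirichlet eigenfunction with eigenvalue $\lambda$ whose positive part $\psi_+$ is not $0$. A lobe belongs to $H^1_0(O)$ and is continuous in $O$.

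\begin{lemma}\label{lem:lobe}
{\rm i)} The set $O$ has a lobe with eigenvalue $\lambda_1(O)$. It also has two lobes $f_1,f_2$ with eigenvalues at most $\lambda_2(O)$, such that $f_1f_2=0$.

\smallskip\noindent
{\rm ii)} A lobe $f$ with eigenvalue $\lambda$ satisfies $\cQ(f)=\lambda$, and
\begin{equation}\label{1.4}
f\le e^{\lambda\tau}P_\tau f\ \text{ on $\IR^d$, for all $\tau>0$.}
\end{equation}

\noindent
{\rm iii)} Let $f$ be as in {\rm ii)}, let $F$ be a closed set, and let $\rho>0$. If $m=\int_{\{d(\cdot,F)<\rho\}}f^2$ is at most $\frac12$, then there is a non-zero $g\in H^1_0(O\setminus F)$ with
\begin{equation}\label{1.5}
0\le g\le f\quad\text{and}\quad\cQ(g)\le\lambda+m/\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $-\psi$ is an eigenfunction when $\psi$ is, the positive and the negative part of an eigenfunction both give lobes, unless they vanish. This yields the first claim of i). Let $\psi_1,\psi_2$ be orthogonal eigenfunctions for $\lambda_1(O),\lambda_2(O)$. If one of them changes sign, its two parts provide $f_1$ and $f_2$. If neither does, orthogonality forces $\psi_1\psi_2=0$, and we normalize $|\psi_1|$ and $|\psi_2|$.

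\smallskip
The heat kernel of $O$ lies between $0$ and the free heat kernel. Hence $\psi\le e^{\lambda\tau}P_\tau\psi_+$ in $O$, which gives (\ref{1.4}). Next, let $\chi:\IR^d\to[0,1]$ be Lipschitz. Testing the eigenvalue equation against $\chi^2f$ gives $\frac12\int\nabla f\cdot\nabla(\chi^2f)=\lambda\int\chi^2f^2$, that is,
\begin{equation}\label{1.6}
\tfrac12\int|\nabla(\chi f)|^2=\lambda\int\chi^2f^2+\tfrac12\int|\nabla\chi|^2f^2.
\end{equation}
The choice $\chi=1$ completes the proof of ii).

\smallskip
For iii), take $\chi=\min\{1,d(\cdot,F)/\rho\}$ and $g=\chi f$, which belongs to $H^1_0(O\setminus F)$. Then $\int g^2\ge1-m\ge\frac12$, and the last term of (\ref{1.6}) is at most $m/(2\rho^2)$.
\end{proof}

\section{Empty cubes and low eigenvalues}

Here we work in a single box of polylogarithmic size, under one assumption: the small cubes that receive no point have a total volume at most $\gamma\frac d\nu\log\ell$. We show that a lobe with a low eigenvalue is small away from these cubes, and deduce that the box has at most one low eigenvalue. No probability is involved.

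\medskip
We introduce the lengths
\begin{equation}\label{2.1}
r=(\log\ell)^{1/d},\qquad h=\log r,\qquad w=r^{d+1},\qquad L=nh,\ \text{ with }n=\lceil r^{d+2}\rceil,
\end{equation}
as well as a volume and two energy levels:
\begin{equation}\label{2.2}
v=\frac d\nu\,r^d,\qquad t_\pm=\gamma^{\pm2}\,c_0\,r^{-2},\quad\text{so that }\ V(t_\pm)=\gamma^{\mp d}\,v\ \text{ by (\ref{0.2}).}
\end{equation}
A {\it cell} is a translate $\Lambda$ of $[0,L)^d$. For $\rho>0$ we write $\Lambda(\rho)=\{x:d(x,\Lambda^c)>\rho\}$. A cell is partitioned into $n^d$ translates of $[0,h)^d$, which we call its {\it cubes}. Given $\omega$, we let $E=E(\Lambda,\omega)$ be the union of the cubes of $\Lambda$ that contain no point of $\omega$, and we say that
\begin{equation}\label{2.3}
\text{$\Lambda$ is {\it good} if }\ |E|\le\gamma v.
\end{equation}
Finally, for a lobe $f$ we set
\begin{equation}\label{2.4}
f^*(x)=\sup\{f(y):|y-x|<2a\}.
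\end{equation}
This function is lower semi-continuous, and $f\le f^*$.

\begin{proposition}\label{prop:L1}
For large $\ell$, the following holds for every $\omega$, every good cell $\Lambda$ and every open set $U\subseteq\Lambda(w)$. If $f$ is a lobe of $U_\omega$ with eigenvalue $\lambda\le2t_+$, then
\begin{equation}\label{2.5}
\int f\le c\,r^{d/2}\qquad\text{and}\qquad\int_{\IR^d\setminus E}f^*\le r^{d/2-7/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau=h^2$. We take $\ell$ so large that $h>2a$, $w>2a$ and $\lambda\tau\le1$. By (\ref{1.4}), the function $P_{2\tau}f-e^{-2\lambda\tau}f$ is non-negative. Its integral is $(1-e^{-2\lambda\tau})\int f$, and it coincides with $P_{2\tau}f$ on $\Obs_\omega$, where $f$ vanishes. Therefore
\begin{equation}\label{2.6}
\int_{\Obs_\omega}P_{2\tau}f\le2\lambda\tau\int f.
\end{equation}
Consider a cube $Q$ of $\Lambda$ that contains a point of $\omega$. Since $h>2a$, we have $|Q\cap\Obs_\omega|\ge2^{-d}\omega_da^d$. If $d(y,Q)<2a$ and $y'\in Q$, then $|y-y'|\le ch$, and (\ref{1.4}) and (\ref{1.3}) give $f(y)\le c\,P_{2\tau}f(y')$. In other words, $\sup_Qf^*\le c\inf_QP_{2\tau}f$, so that
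\[
\int_Qf^*\le c\,h^d\int_{Q\cap\Obs_\omega}P_{2\tau}f.
\]
We sum over all such cubes. As $f^*$ vanishes outside $\Lambda$, we obtain from (\ref{2.6}) that
\begin{equation}\label{2.7}
\int_{\IR^d\setminus E}f^*\le c\,h^{d+2}\,r^{-2}\int f.
\end{equation}
For large $\ell$ the right side is at most $\frac12\int f$. The Cauchy-Schwarz inequality then gives
\[
\int f\le2\int_Ef\le2|E|^{1/2}\le c\,r^{d/2}.
\]
Inserting this bound in (\ref{2.7}), and recalling that $h=\log r$, we find (\ref{2.5}).
\end{proof}

\begin{proposition}\label{prop:one}
For large $\ell$, for every $\omega$, every good cell $\Lambda$ and every open set $U\subseteq\Lambda(w)$,
\begin{equation}\label{2.8}
\lo(U)>t_-\qquad\text{and}\qquad\llo(U)>t_+.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be a lobe of $U_\omega$ with eigenvalue $\lambda\le t_+$. Set $\theta=r^{-d/2-1}$ and $g=(f-\theta)_+$. Since $g^2\ge f^2-2\theta f$, the first bound in (\ref{2.5}) yields $\int g^2\ge1-c/r$. Since also $|\nabla g|\le|\nabla f|$, we have $\cQ(g)\le\lambda/(1-c/r)$, and by (\ref{1.2})
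\[
|\{f>\theta\}|\ge(1-o(1))\,V(\lambda).
\]
The second bound in (\ref{2.5}) yields $|\{f>\theta\}\setminus E|\le r^{d-3/4}$, which is negligible compared with $V(\lambda)\ge\gamma^{-d}v$. Hence
\begin{equation}\label{2.9}
|\{f>0\}\cap E|\ge(1-o(1))\,V(\lambda).
\end{equation}
We apply this to the lobes of Lemma \ref{lem:lobe} i). If $\lo(U)\le t_-$, we find $|E|\ge(1-o(1))\gamma^dv$. If $\llo(U)\le t_+$, the sets $\{f_1>0\}$ and $\{f_2>0\}$ are disjoint, and we find $|E|\ge(2-o(1))\gamma^{-d}v$. Both $\gamma^d$ and $2\gamma^{-d}$ exceed $\gamma$, see (\ref{0.6}). For large $\ell$, either conclusion thus contradicts (\ref{2.3}).
\end{proof}

\section{Cutting the box into cells}

In this section we choose a grid of cells, and an event $T$ of high probability on which all the cells are good and the corridors between them can be removed at a negligible cost.

\medskip
The gap that we are aiming at, and the error that we allow, are respectively
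\begin{equation}\label{3.1}
\ve=\sigma\,r^{-(d+2)}=\sigma(\log\ell)^{-(1+2/d)}\qquad\text{and}\qquad\delta=w^{-2}=o(\ve).
\end{equation}
Given $z\in[0,L)^d$, let $\Lambda_i$, $i\in I$, be those cells $z+Lq+[0,L)^d$, $q\in\IZ^d$, that meet $B_\ell$. For large $\ell$ there are at most $\ell^d$ of them. We define the (possibly empty) open sets
\begin{equation}\label{3.2}
U_i=B_\ell\cap\Lambda_i(w),\qquad U_i^-=B_\ell\cap\Lambda_i(2w),\qquad U^-=\bigcup_{i\in I}U_i^-,
\end{equation}
and the event $T=T_1\cap T_2\cap T_3$, where
\begin{equation}\label{3.3}
\begin{split}
T_1&=\{\text{$\Lambda_i$ is good for all $i\in I$}\},\\
T_2&=\{\lo(B_\ell)\le t_+\},\\
T_3&=\{\lambda_{k,\omega}(U^-)\le\lambda_{k,\omega}(B_\ell)+\delta\ \text{ for $k=1,2$}\}.
\end{split}
\end{equation}

\begin{proposition}\label{prop:T}
There is a deterministic choice of $z=z(\ell)$ for which $\lim_{\ell\to\infty}\IP[T]=1$.
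\end{proposition}

\begin{proof}
A cell that is not good has at least $k=\lceil\gamma v/h^d\rceil$ cubes with no point. This has probability at most
\[
n^{dk}\,e^{-\nu kh^d}=\exp\{-kh^d(\nu-d\,h^{-d}\log n)\}\le\ell^{-\gamma d+o(1)},
\]
because $\log n\le ch$ and $d\ge2$. As $\gamma>1$, we see that $\IP[T_1]\to1$, uniformly in $z$.

\smallskip
Let $\rho$ be the radius of a ball of volume $\gamma^{-d}v$. By (\ref{2.2}), $T_2$ occurs as soon as some closed ball of radius $\rho+a$ inside $B_\ell$ contains no point of $\omega$. One can place $c\,(\ell/r)^d$ disjoint balls of this radius in $B_\ell$. They are independently free of points, each with probability $\ell^{-d\gamma^{-d}+o(1)}$. Hence $\IP[T_2]\to1$.

\smallskip
To handle $T_3$, we fix $\omega$ and let $z$ be uniform in $[0,L)^d$. We may assume that $O=(B_\ell)_\omega$ is not empty, since otherwise $T_3$ holds. Let $\Gamma_z$ be the union of the hyperplanes of the grid, and $F=\{d(\cdot,\Gamma_z)\le2w\}$, so that $O\setminus F=(U^-)_\omega$. A given point lies within distance $3w$ of $\Gamma_z$ with probability at most $6dw/L$. For a lobe $f$ of $O$, the mean of $\int_{\{d(\cdot,F)<w\}}f^2$ is thus at most $6dw/L$. By Markov's inequality, with probability at least $1-36dw/L$, this integral is at most $\frac12$ for all three lobes of Lemma \ref{lem:lobe} i). In that case Lemma \ref{lem:lobe} iii), with $\rho=w$, provides non-zero functions $g_0,g_1,g_2\in H^1_0((U^-)_\omega)$ such that
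\[
\cQ(g_0)\le\lo(B_\ell)+\delta,\qquad\max\{\cQ(g_1),\cQ(g_2)\}\le\llo(B_\ell)+\delta,\qquad g_1g_2=0.
\]
The functions $g_1,g_2$ are orthogonal in $L^2$, and so are their gradients. The min-max principle shows that $T_3$ holds.

\smallskip
The eigenvalues are jointly measurable in $(\omega,z)$, as one sees by using countably many test functions in the min-max principle. By Fubini's theorem, there is a $z$ for which $\IP[T_3]\ge1-36dw/L$. This tends to $1$ by (\ref{2.1}).
\end{proof}

From now on $z$ is chosen as in Proposition \ref{prop:T}.

\section{Lower bound on the spectral gap via sprinkling and dilation}

We now prove the main theorem. It is deduced from a deconcentration estimate for the principal eigenvalue in one cell, which we establish afterwards. Recall the event $R$ from (\ref{0.3}).

\begin{theorem}[Lower bound on the spectral gap]\label{thm:gap}
For all $d\ge2$, $\nu>0$, $a>0$ and $\sigma>0$,
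\begin{equation}\label{4.1}
\limsup_{\ell\to\infty}\ \IP[R]\le1-\exp\Big\{-\frac{d^2\sigma}{2c_0}\Big\}.
\end{equation}
In particular, {\rm(\ref{0.4})} holds.
\end{theorem}

For $i\in I$ we write, in the notation of (\ref{3.2}),
\begin{equation}\label{4.2}
X_i=\lo(U_i)\qquad\text{and}\qquad Y_i=\lo(U_i^-).
\end{equation}

\begin{theorem}[Deconcentration estimate]\label{thm:dec}
Let $\kappa=\gamma^5d^2\sigma/(2c_0)$. For large $\ell$, for all $i\in I$ and all $t\le t_+$,
\begin{equation}\label{4.3}
\IP[X_i<t-\ve-\delta]\ge e^{-\kappa}\;\IP[Y_i\le t+\delta\text{ and $\Lambda_i$ is good}].
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:gap}, given Theorem \ref{thm:dec}]
Let $\ell$ be large. For $i\in I$, we set
\begin{equation}\label{4.4}
\begin{split}
M_i&=\min\big\{t_+,\ \min_{j\ne i}X_j\big\},\\
A_i&=\{X_i<M_i-\ve-\delta\},\\
C_i&=\{Y_i\le M_i+\delta\text{ and $\Lambda_i$ is good}\}.
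\end{split}
\end{equation}
The events $A_i$ are pairwise disjoint. Since $w>a$, the variables $X_i$, $Y_i$ and the event that $\Lambda_i$ is good depend only on the points in $\Lambda_i$, whereas $M_i$ depends only on the points outside $\Lambda_i$. Conditioning on the latter, and using (\ref{4.3}) with $t=M_i$, we get
\begin{equation}\label{4.5}
\IP[A_i]\ge e^{-\kappa}\,\IP[C_i].
\end{equation}
We claim that
\begin{equation}\label{4.6}
T\subseteq\bigcup_{i\in I}C_i\qquad\text{and}\qquad T\cap\bigcup_{i\in I}A_i\subseteq R^c.
\end{equation}
Both inclusions use the monotonicity of the eigenvalues in the domain, and the fact that the spectrum of a disjoint union of open sets is the union of their spectra, with multiplicities.

On $T$ we have $\lo(B_\ell)\le M_i$ for every $i$, and $\min_iY_i=\lo(U^-)\le\lo(B_\ell)+\delta$. Thus $C_i$ occurs for an index $i$ that minimizes $Y_i$. This proves the first inclusion. Next, on $T$ we have for every $i$
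\[
\llo(B_\ell)+\delta\ \ge\ \llo\Big(\bigcup_{j\in I}U_j\Big)\ \ge\ \min\big\{\llo(U_i),\ \min_{j\ne i}X_j\big\}\ \stackrel{(\ref{2.8})}{\ge}\ M_i.
\]
On $T\cap A_i$ it follows that $\lo(B_\ell)\le X_i<\llo(B_\ell)-\ve$. This proves the second inclusion.

\smallskip
Combining (\ref{4.5}) and (\ref{4.6}), we obtain
\begin{equation}\label{4.7}
\IP[R^c]\ \ge\ \sum_{i\in I}\IP[A_i]-\IP[T^c]\ \ge\ e^{-\kappa}\,\IP[T]-\IP[T^c].
\end{equation}
By Proposition \ref{prop:T}, $\limsup_\ell\IP[R]\le1-e^{-\kappa}$. The event $R$ does not depend on $\gamma$, so letting $\gamma$ decrease to $1$ yields (\ref{4.1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
We choose the ratio of the dilation and the intensity of the added points as
\begin{equation}\label{4.8}
s=1+\frac{\gamma^3\sigma}{2c_0}\,r^{-d}\qquad\text{and}\qquad\nu'=\nu\,(s^d-1)\le c\,r^{-d}.
\end{equation}
By (\ref{2.1}), (\ref{2.2}) and (\ref{3.1}), as $\ell\to\infty$,
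\begin{equation}\label{4.9}
(1-s^{-2})\,t_-\sim\gamma\ve,\qquad\nu'\gamma v\to\kappa/\gamma,\qquad(s-1)L\le c\,r^2h=o(w).
\end{equation}

We first find a homothety $H(x)=\xi+s(x-\xi)$ such that
\begin{equation}\label{4.10}
H(U_i^-)\subseteq U_i.
\end{equation}
Write the closure of $\Lambda_i$ as $J_1\times\dots\times J_d$. For large $\ell$, the interval $J_k$ contains at most one of the points $\pm\ell$. Let $\xi_k$ be that point if there is one, and the midpoint of $J_k$ otherwise. If $x\in U_i^-$, then $H$ moves each coordinate of $x$ by at most $(s-1)L<w$, so $H(x)\in\Lambda_i(w)$. Moreover, $x_k$ moves within $J_k$ and away from $\xi_k$, so it does not reach $\pm\ell$. Hence $H(x)\in B_\ell$, and (\ref{4.10}) holds.

\medskip
We now define the coupling. Let $\omega'$ be a Poisson process of intensity $\nu'$, independent of $\omega$, with law $\IP'$. The superposition $\omega+\omega'$ has intensity $\nu s^d$. Consequently,
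\begin{equation}\label{4.11}
\text{the image $\widetilde\omega$ of $\omega+\omega'$ under $H$ has law $\IP$.}
\end{equation}
The homothety maps the obstacles of $\omega+\omega'$ to balls of radius $sa>a$ around the points of $\widetilde\omega$. Together with (\ref{4.10}), this shows that it maps $(U_i^-)_{\omega+\omega'}$ into $(U_i)_{\widetilde\omega}$. By scaling and monotonicity,
\begin{equation}\label{4.12}
\lambda_{1,\widetilde\omega}(U_i)\le s^{-2}\,\lambda_{1,\omega+\omega'}(U_i^-).
\end{equation}

It remains to control the effect of $\omega'$. Fix an $\omega$ for which $\Lambda_i$ is good and $Y_i\le t+\delta$. Then $t_-<Y_i\le2t_+$, by (\ref{2.8}). Let $E=E(\Lambda_i,\omega)$, and let $f$ be a lobe of $(U_i^-)_\omega$ with eigenvalue $Y_i$. The probability that $\omega'$ has no point in $E$ is at least $e^{-\nu'\gamma v}$. By (\ref{2.5}), the sum of $f^*(x)$ over the points $x$ of $\omega'$ outside $E$ has mean at most $\nu'\,r^{d/2-7/4}$. Markov's inequality and (\ref{4.9}) then show that for large $\ell$,
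\begin{equation}\label{4.13}
\IP'\Big[\sum_{x\in\omega'}f^*(x)\le r^{-(d+3)/2}\Big]\ \ge\ e^{-\nu'\gamma v}-c\,r^{-1/4}\ \ge\ e^{-\kappa}.
\end{equation}
Suppose that the event in (\ref{4.13}) occurs, and let $F=\Obs_{\omega'}$. The set $\{d(\cdot,F)<a\}$ is the union of the open balls of radius $2a$ around the points of $\omega'$. Hence, by (\ref{2.4}),
\[
\int_{\{d(\cdot,F)<a\}}f^2\ \le\ \omega_d(2a)^d\sum_{x\in\omega'}f^*(x)^2\ \le\ c\,r^{-(d+3)}.
\]
Lemma \ref{lem:lobe} iii), with $\rho=a$, gives $\lambda_{1,\omega+\omega'}(U_i^-)\le Y_i+c\,r^{-(d+3)}$. We insert this in (\ref{4.12}), and use that $t_-<Y_i\le t+\delta$, to find that for large $\ell$
\begin{equation}\label{4.14}
\lambda_{1,\widetilde\omega}(U_i)\ \le\ t+\delta-(1-s^{-2})\,t_-+c\,r^{-(d+3)}\ <\ t-\ve-\delta.
\end{equation}
The last inequality follows from (\ref{4.9}), since $\gamma>1$ and both $\delta$ and $r^{-(d+3)}$ are $o(\ve)$.

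\smallskip
Thus, for each $\omega$ in the event on the right side of (\ref{4.3}), we have $\lambda_{1,\widetilde\omega}(U_i)<t-\ve-\delta$ with $\IP'$-probability at least $e^{-\kappa}$. Integrating over $\omega$ and using (\ref{4.11}), we obtain (\ref{4.3}).
\end{proof}

\begin{remark}
1) The constant in (\ref{4.1}) has a natural meaning. As observed in the introduction of \cite{Szn23}, lowering the principal eigenvalue of a ball from about $c_0(\log\ell)^{-2/d}$ by $\ve$ requires an additional volume that tends to $d^2\sigma/(2c_0\nu)$. The probability that such a volume contains no point is $\exp\{-d^2\sigma/(2c_0)\}$. This suggests that $\IP[R]$ converges to the right side of (\ref{4.1}). We do not prove this.

\medskip\noindent
2) Theorem \ref{thm:gap} can replace Theorem 6.1 of \cite{Szn23} in Section 7 of that article, where type-I condensation is derived from (\ref{0.4}) and the criterion of \cite{KPS20}.
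\end{remark}

\end{document}
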